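# Exact Short-Distance Vortex Statistics and Stochastic Geometry of a Newborn Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortices left by Bose-Einstein condensation in finite time are commonly modeled as a Poisson point process (PPP) with the density given by the Kibble-Zurek mechanism (KZM). We derive their short-distance statistics from the nonlinear stochastic Gross-Pitaevskii equation (SGPE) with a mode cutoff, at any quench rate, temperature, damping and interaction strength. No independence or Gaussian assumption is made. The PPP puts the $k$-th neighbor of a vortex within a small distance $s$ with probability of order $s^{2k}$. We prove that this exponent is correct only for $k=1$ and $k=3$. For $k=m^2-1$ the exact exponent is $m(m+1)(m+2)/3-2$, and in general it is $k^{3/2}/3+O(k)$. We obtain the corresponding laws conditioned on the topological charge, together with a universal amplitude ratio $1/6$. Small Voronoi cells obey a cubic law and are triangles whose three neighbors carry the charge opposite to the central one. A circle of radius $r$ encloses a net charge $q$ with probability of order $r^{2q^2}$, with an explicit amplitude.

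---

A Bose gas cooled through the condensation transition in a time $\tau_Q$ acquires phase coherence only over a finite length $\hat\xi$. According to the KZM [1], the vortex density in two dimensions is then

$$\rho\propto\hat\xi^{-2}\propto\tau_Q^{-2\nu/(1+z\nu)},\tag{1}$$

where $\nu$ and $z$ are critical exponents. This law does not specify how the vortices are arranged.

Building on Ref. [2], Thudiyangal and del Campo proposed that they form a PPP of density $\rho$ [3]. In this PPP-KZM model, the probability that the $k$-th neighbor of a vortex lies within a distance $s$ is

$$F^{(k)}(s)\simeq(\pi\rho s^2)^k/k!,\qquad s\to0.\tag{2}$$

For neighbors of equal charge, Ref. [3] introduced a phenomenological correction whose cumulative distribution vanishes as $s^4$. The model was supported by simulations and has since been applied to binary and coherently coupled gases [4,5]. A related model of independent dipoles has been used for the circulation statistics [6].

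Exact results have come from treating defects as zeros of a Gaussian field. This gives their density and pair correlations [7,8], and approximations to the nearest-neighbor distribution [9]. For critical points of Gaussian fields, pairs and triples in a small disk have been analyzed [10–12]. Repulsion laws of all orders are known for functions of one real or complex variable [13], and in higher dimensions the number of zeros has finite moments [14]. We are not aware of published sharp exponents of arbitrary order for vortices, even in a Gaussian field. Moreover, a condensate is not Gaussian once its vortex cores have formed.

This work determines such exponents for the nonlinear dynamics. The main tool is an estimate of the probability that a small disk contains $n$ vortices. It follows from studying resultants along an arrangement of lines, and it is sharp whenever $n$ is a perfect square. The results are stated in the main text and proved in the appendices.

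## I. Stochastic Dynamics of the BEC Transition

We consider a periodic square and the space $\mathcal V$ spanned by a finite set of plane waves, with projector $\mathcal P$. Such a cutoff is part of the classical-field description [15] and is present in any spectral simulation. The wavefunction $\Psi\in\mathcal V$ obeys

$$(i-\gamma)\partial_t\Psi=\mathcal P\Big\{\Big[-\tfrac12\nabla^2+V(\mathbf r)+g|\Psi|^2-\mu(t)\Big]\Psi+\eta\Big\},\tag{3}$$

where $\eta$ is complex Gaussian noise with $\langle\eta^*(\mathbf r,t)\eta(\mathbf r',t')\rangle=2\gamma T\delta(\mathbf r-\mathbf r')\delta(t-t')$.

The parameters $\gamma,T,g>0$ are arbitrary, and $V$ is any bounded real potential. The protocol $\mu(t)$ is any Lipschitz function, for instance a linear ramp. The initial state is deterministic, such as $\Psi=0$, or has finite moments of all orders. The field is observed at any fixed $t>0$, which may be the equilibration time $t_{\rm eq}$ of Ref. [3].

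We say that the cutoff *resolves degree $D$* if the retained wave vectors include a $(D+1)\times(D+1)$ square block. Appendix A establishes the only two properties of the model that we need.

* **(P1)** The field has a continuous, strictly positive density $p(\Psi)$ on $\mathcal V$, which decays faster than any power of $\|\Psi\|$.
* **(P2)** If the cutoff resolves degree $D$, every complex polynomial in $(x,y)$ of degree at most $D$ is the Taylor polynomial of degree $D$ of some $\Psi\in\mathcal V$.

Vortices are the zeros of $\Psi$. Almost surely the Jacobian $J$ of $(\mathrm{Re}\,\Psi,\mathrm{Im}\,\Psi)$ is nonzero at each of them, and its sign is the topological charge.

We write $\mathrm{Prob}$ for probabilities over noise realizations. We write $\Pr$ for the statistics of a typical vortex in an open observation window $\Omega$, as recorded in a histogram:

$$\Pr(E)=\frac{\langle\text{number of vortices in }\Omega\text{ with property }E\rangle}{\langle\text{number of vortices in }\Omega\rangle}.\tag{4}$$

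The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The notation $X\simeq Y$ means $X/Y\to1$. Constants may depend on the model, the time and the order considered, but never on the small length or area.

## II. Universal Vortex Statistics at Short Distances

### A. Vortex Spacing Distribution of Arbitrary Order

Let $s_k$ be the distance from a vortex to its $k$-th neighbor in the periodically extended pattern, and let $F^{(k)}(s)=\Pr(s_k\le s)$. Define

$$\alpha_m=\frac{m(m+1)(m+2)}3,\qquad \beta_m(n)=\frac{(m+1)^2}{2m}\,n-\frac{m^3-m}6,\tag{5}$$

so that $\beta_m(m^2)=\alpha_m$.

**Theorem 1.** *For all $k,m\ge1$, if the cutoff resolves degree $\max(2k+2,m)$, then as $s\to0$*

$$F^{(k)}(s)\lesssim s^{\beta_m(k+1)-2}\,|\ln s|^{C}.\tag{6}$$

*For $m\ge2$ and $k=m^2-1$ the exponent is exact:*

$$s^{\alpha_m-2}\lesssim F^{(m^2-1)}(s)\lesssim s^{\alpha_m-2}\,|\ln s|^C.\tag{7}$$

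The proof is given in Appendices B and C. For $k=3,8,15,24$ the exponents are $6,18,38,68$, whereas Eq. (2) gives $6,16,30,48$.

The choice $m=2$ in Eq. (6) yields the exponent $2k+(k-3)/4$. The Poisson law therefore fails for every $k\ge4$. Normalizing $s$ by the mean spacing does not change any of these exponents.

Since $F^{(k)}$ decreases with $k$, the exponent for $m^2\le k+1\le(m+1)^2$ lies between $\alpha_m-2$ and $\alpha_{m+1}-2$. Thus, for a cutoff that resolves the required degree, the upper and lower limits of $\ln F^{(k)}(s)/\ln s$ are both

$$\tfrac13k^{3/2}+O(k).\tag{8}$$

The exponent $\alpha_m$ has a simple origin. Suppose that the Taylor coefficients of each degree $d<m$ are as small as $s^{m-d}$. Then $\Psi$ behaves in a disk of radius $s$ like a polynomial of degree $m$, which can have $m^2$ zeros. There are $2(d+1)$ real coefficients of degree $d$, and

$$2\sum_{d=0}^{m-1}(d+1)(m-d)=\alpha_m.\tag{9}$$

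The difficult part of Theorem 1 is that no other arrangement of $m^2$ vortices has a smaller exponent.

### B. Spacing Distributions Conditioned on the Charge

Let $F^{(k)}_{++}$ be the cumulative distribution of the distance to the $k$-th vortex with the same charge as the reference one. Define $F^{(k)}_{+-}$ in the same way for the opposite charge. Both are averaged over the sign of the reference vortex.

**Theorem 2.** *Let $m\ge2$ and $n_m=m(m+1)/2$. If the cutoff resolves degree $2m^2$, then*

$$s^{\alpha_m-2}\lesssim F_{++}^{(n_m-1)}(s),\ F_{+-}^{(n_m)}(s)\lesssim s^{\alpha_m-2}|\ln s|^C.\tag{10}$$

The proof is in Appendix C. By monotonicity, both conditioned exponents are $(2k)^{3/2}/3+O(k)$ at order $k$. For equal charges and $k=2,5,9,14$ they are $6,18,38,68$. A PPP with independent charges gives $4,10,18,28$.

### C. The First Three Neighbors

At low orders there are no logarithms, and a universal amplitude ratio appears.

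**Theorem 3.** *If the cutoff resolves degree 3, there are constants $c_1,c_2>0$ such that*

$$F^{(1)}(s)\simeq F^{(1)}_{+-}(s)\simeq c_1s^2,\qquad F^{(2)}(s)\simeq c_2s^5,\qquad F^{(3)}(s)\asymp s^6.\tag{11}$$

*Moreover,*

$$\lim_{s\to0}\frac{F^{(1)}_{++}(s)}{F^{(2)}(s)}=\frac16.\tag{12}$$

The derivation is given in Appendix D. It confirms the small-spacing exponent of the Wigner-Dyson distribution used in Ref. [3]. It also replaces the exponent 4 proposed there for $F^{(2)}$ and $F^{(1)}_{++}$ by 5. The reason is that three close vortices line up with alternating charges.

Two of these exponents have Gaussian precedents. The $s^2$ law reflects the finite pair correlation at contact [8]. The $s^5$ law is the counterpart of the $r^7$ law for two extrema in a disk of radius $r$ [11,12].

### D. Voronoi Cell Area Statistics

Let $A$ be the area of the Voronoi cell of a vortex.

**Theorem 4.** *If the cutoff resolves degree 10, then as $a\to0$*

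$$\Pr(A\le a)\asymp a^3.\tag{13}$$

*Conditioned on $A\le a$, with probability tending to one, the cell is a triangle and its three neighbors all have the charge opposite to that of the central vortex.*

The proof is in Appendix E. The approximate gamma distribution of Ref. [3] gives $a^{3.6}$ in place of Eq. (13). With independent charges, a triangular cell would show this charge pattern with probability $1/8$.

### E. Circulation Statistics

Let $W(r)$ be the net charge inside a circle of radius $r$ around a fixed point. With $\zeta=x+iy$, define at that point $t_j=\partial_\zeta^j\Psi/j!$ and $t_{-j}=\partial_{\bar\zeta}^j\Psi/j!$ for $j\ge0$.

**Theorem 5.** *For every $q\ge1$, if the cutoff resolves degree $q$, then $\mathrm{Prob}[W(r)=q]\simeq K_q\,r^{2q^2}$ as $r\to0$, with*

$$K_q=\frac{\pi^{2q-1}}{(2q-1)!}\Big\langle\big(|t_q|^2-|t_{-q}|^2\big)_+^{2q-1}\prod_{|j|<q}\delta^2(t_j)\Big\rangle\in(0,\infty).\tag{14}$$

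Here $(\cdot)_+$ denotes the positive part. Negative charges follow by exchanging $t_q$ and $t_{-q}$. The proof is in Appendix F.

For $q=1$, Eq. (14) reduces to the known formula for the vortex density [7]. Independent vortices and independent dipoles [6] both give $r^{2q}$, which is the wrong exponent for every $q\ge2$.

As an illustration, we evaluate Eq. (14) in the Gaussian approximation used for the early growth stage [16], with a correlator proportional to $e^{-r^2/2\ell^2}$. The $t_j$ are then independent, with variances proportional to $[(2\ell^2)^{|j|}|j|!]^{-1}$, and $\rho=1/(2\pi\ell^2)$. This gives

$$K_qr^{2q^2}=\frac12(\pi\rho r^2)^{q^2}\prod_{|j|<q}\frac{|j|!}{q!}.\tag{15}$$

In this approximation the quench enters only through the density (1). For $q=2$ one finds $(\pi\rho r^2)^4/16$, compared with $(\pi\rho r^2)^2/8$ for independent vortices.

## III. Trapped and Multicomponent Condensates

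The potential $V$ and the window $\Omega$ are arbitrary. All five theorems therefore hold for the hard-wall trap of Ref. [3], whose walls have finite height, both in the bulk and near the edge.

They also hold for each component of the repulsive mixtures of Refs. [4,5]. The proof of (P1) applies to the joint field, and (P1) is preserved when one component is integrated out.

Finally, for a given $\mathcal V$, changing the parameters in Eq. (3) changes all probabilities (4) by at most a bounded factor (Appendix A). Hence even the exponents that we only bracket are independent of the quench, temperature, damping, interaction and trap.

| Quantity | Exponent in Refs. [3,6] | Exponent for the SGPE |
|---|---|---|
| $F^{(1)}$, $F^{(1)}_{+-}$ | $2$ | $2$ |
| $F^{(2)}$, $F^{(1)}_{++}$ | $4$ | $5$ |
| $F^{(3)}$ | $6$ | $6$ |
| $F^{(m^2-1)}$ | $2m^2-2$ | $\alpha_m-2$ |
| $F^{(k)}$ | $2k$ | $k^{3/2}/3+O(k)$ |
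| $F_{++}^{(n_m-1)}$, $F_{+-}^{(n_m)}$ | not treated | $\alpha_m-2$ |
| $\Pr(A\le a)$ | $\approx3.6$ | $3$ |
| $\mathrm{Prob}[W(r)=q]$ | $2q$ | $2q^2$ |

*Table I. Exponents for small spacing, cell area and loop radius.*

## IV. Conclusions

We have derived universal short-distance laws for the vortex pattern of a newborn condensate directly from its equation of motion. They are collected in Table I. The PPP-KZM exponents hold for the first and third neighbors and fail at every other order resolved by the cutoff.

These laws are asymptotic, and their amplitudes and range of validity depend on the parameters and the cutoff. They are compatible with the PPP being a good fit near the mean spacing. For orders outside the sequences in Eqs. (7), (10) and (11), we have obtained bounds and the leading growth, while the exact exponents remain open. The ratio (12) and the charge pattern of small Voronoi cells contain no adjustable parameter, which makes them natural targets for simulations and charge-resolved imaging.

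## Appendix A: Distribution of the Field

*Proof of (P1).* In real coordinates on $\mathcal V\cong\mathbb R^{d}$, Eq. (3) is a diffusion with constant nondegenerate noise and a cubic drift $B$. The drift satisfies

$$\mathrm{Re}\langle\Psi,B\rangle=-\frac{\gamma}{1+\gamma^2}\int\Big[\tfrac12|\nabla\Psi|^2+(V-\mu)|\Psi|^2+g|\Psi|^4\Big]\le C\|\Psi\|^2.$$

By Itô's formula, the solution exists for all times and all its moments are bounded on finite time intervals.

Its law solves a uniformly parabolic Fokker-Planck equation. For $t>0$ it therefore has a continuous density, which is positive by the strong maximum principle [17].

Consider a parabolic cylinder of radius $\varrho=c(1+\|\Psi\|)^{-3}$ around $(t,\Psi)$. On it, $\varrho|B|$ and $\varrho^2|\mathrm{div}B|$ are bounded. The local maximum estimate [17] bounds $p(\Psi)$ by a constant times the average of the density over the cylinder, so

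$$p(\Psi)\lesssim\varrho^{-d}\sup_{t'\le t}\mathrm{Prob}\big(\|\Psi(t')\|\ge\|\Psi\|-1\big).$$

The moment bounds now give decay faster than any power.

*Proof of (P2).* If the Taylor map were not onto, a nonzero polynomial of degree at most $D$ would vanish on all retained wave vectors. This is impossible on a $(D+1)\times(D+1)$ grid.

*Consequences.* Adding a multiple of one plane wave to $\Psi$ and applying Sard's theorem shows that all zeros are almost surely nondegenerate. By Bézout's theorem their number is at most a constant $N_{\max}$.

The vortex pattern is unchanged under $\Psi\to\lambda\Psi$ with $\lambda>0$. Integrating $p$ along rays and using (P1), any event $E$ defined by the pattern obeys

$$\mathrm{Prob}(E)\asymp\mathrm{vol}(E),\tag{A1}$$

where vol is Lebesgue measure on the unit ball of $\mathcal V$. This measure is invariant under spatial translations.

Now place the reference vortex at the origin and let $\mathcal V_0=\{\Psi\in\mathcal V:\Psi(0)=0\}$. The coarea formula, which is the Kac-Rice formula in finite dimensions, turns Eq. (4) into

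$$\Pr(E)=\int_{\mathcal V_0}\mathbb 1_E\,|J(0)|\,p_0(\Psi)\,d\Psi,\tag{A2}$$

with $p_0(\Psi)\propto\int_\Omega p(\Psi(\cdot-\mathbf r))\,d\mathbf r$.

Only the radial integral of the weight along each ray matters. We may therefore redistribute it so that $p_0$ is continuous, supported in $\|\Psi\|\le1$, and positive for $0<\|\Psi\|<1$. We do so from now on. Every fixed derivative of $\Psi$ is then bounded.

The radial integral of $p_0$ is a positive continuous function on a compact sphere. This proves the bounded-factor statement of Sec. III.

## Appendix B: Probability of $n$ Vortices in a Small Disk

Let $B_r$ be the disk of radius $r$ about the origin. Set $D=\max(2n,m)$ and assume that the cutoff resolves this degree. We prove

$$\mathrm{vol}\{\text{at least }n\text{ zeros in }B_r\}\lesssim r^{\beta_m(n)}|\ln r|^C.\tag{B1}$$

Let $u+iv$ be the Taylor polynomial of $\Psi$ of degree $D$. By (P2), its coefficients have a bounded, compactly supported density under vol.

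All resultants $\mathrm{Res}$ are Sylvester determinants for the stated formal degrees. They are multiplicative in each argument. For almost every fixed value of one argument, they are products of complex linear forms in the other.

### 1. Resultants on nearby lines are small

Suppose that $\Psi$ vanishes at $n$ distinct points $(x_i,y_i)\in B_r$. The Taylor remainder and its derivatives of order at most $n-1$ are $O(r^n)$ on $B_r$.

Kergin interpolation [18], applied to random zeros in Ref. [14], provides a polynomial of degree at most $n-1$ that matches a function at $n$ points. Its coefficients are bounded by a constant times the $C^{n-1}$ norm of the function on their convex hull. Applying this to the remainder gives polynomials $u',v'$, within $O(r^n)$ of $u,v$, that vanish exactly at the $n$ points.

The resultant in $x$ of $u'(x,\kappa x+b)$ and $v'(x,\kappa x+b)$ is a polynomial in $(\kappa,b)$ with bounded degree and coefficients. It vanishes whenever the line $y=\kappa x+b$ passes through one of the points. It is thus divisible by $\prod_i(b+\kappa x_i-y_i)$. This divisor is monic in $b$, so the quotient has bounded coefficients. Returning to $u,v$, we obtain

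$$\big|\mathrm{Res}\big(u(x,\kappa x+b),v(x,\kappa x+b)\big)\big|\le\epsilon:=Cr^n\tag{B2}$$

for $\kappa=O(1)$ and $b=O(r)$.

### 2. An estimate on one line

Let $\omega(x)=\prod_{i=1}^m(x-x_i)$ with arbitrary $x_i\in[-1,1]$. Write two real polynomials of degree $D$ in one variable as

$$f=\bar f+\omega\hat f,\qquad g=\bar g+\omega\hat g,\qquad \deg\bar f,\ \deg\bar g<m,$$

and restrict all coefficients to a fixed bounded set. Let $h(\bar f,\bar g)$ be the Lebesgue measure of the pairs $(\hat f,\hat g)$ for which $|\mathrm{Res}(f,g)|\le\epsilon$.

**Lemma 1.** *Uniformly in $\omega$,*

$$\int h^2\,d\bar f\,d\bar g\lesssim\epsilon^{1+1/m}|\ln\epsilon|^C.\tag{B3}$$

*Proof.* We use an inequality of Anderson type [19]. For a real standard Gaussian vector $\xi$, complex linear forms $L_i$, complex numbers $z_i$ and $c>0$,

$$\mathbb E\prod_i|z_i+L_i\xi|^{-c}\le\mathbb E\prod_i|L_i\xi|^{-c}.\tag{B4}$$

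To see this, write $|z|^{-c}\propto\int_0^\infty\lambda^{c/2-1}e^{-\lambda|z|^2}d\lambda$ for each factor. At fixed $\lambda_i$ the integral over $\xi$ is Gaussian. It equals its value at $z_i=0$ times $e^{-M}$, where $M\ge0$ is the minimum of $|\xi|^2/2+\sum_i\lambda_i|z_i+L_i\xi|^2$.

Thus, in a negative moment of a resultant, deleting the deterministic part of one argument can only increase the result.

Take $1/2<c<1$ and put $E_c=\mathbb E|\xi_1|^{-c}\lesssim(1-c)^{-1}$. For polynomials $P,Q$ of degrees $j,l$ with independent standard Gaussian coefficients, define

$$I(j,l)=\mathbb E\,|P(0)\,\mathrm{Res}(P,Q)|^{-c}.$$

Write $P=P(0)+x\tilde P$ and apply Eq. (B4) to the average over $\tilde P$. Since $|\mathrm{Res}(x\tilde P,Q)|=|Q(0)\,\mathrm{Res}(Q,\tilde P)|$, we get

$$I(j,l)\le E_c\,I(l,j-1).$$

With $I(0,0)=E_c$, this gives $I(j,j)\le E_c^{2j+1}$.

The integrand is homogeneous, and a bounded shift of $x$ acts on the coefficients by a bounded linear map with bounded inverse. Hence, for equal degrees at most $D$ and $|x_0|\le1$,

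$$\int|P(x_0)\,\mathrm{Res}(P,Q)|^{-c}\lesssim(1-c)^{-2D-1}.\tag{B5}$$

This holds both for the Gaussian measure and for Lebesgue measure on a bounded set.

We now bound $h$. Dominate Lebesgue measure for $(\hat f,\hat g)$ by a Gaussian measure and use Markov's inequality with exponent $c/m$. Apply Eq. (B4) first to delete $\bar g$ and then to delete $\bar f$. The factor $\mathrm{Res}(\omega,f)=\prod_i\bar f(x_i)$ does not depend on $\hat f$, so

$$\begin{aligned}h&\lesssim\epsilon^{c/m}\,\mathbb E\,|\mathrm{Res}(f,\bar g+\omega\hat g)|^{-c/m}\\&\le\epsilon^{c/m}\prod_i|f(x_i)|^{-c/m}\ \mathbb E\,|\mathrm{Res}(\bar f+\omega\hat f,\hat g)|^{-c/m}\\&\le\epsilon^{c/m}\prod_i|f(x_i)|^{-c/m}\ \mathbb E\,\Big|\mathrm{Res}(\hat f,\hat g)\prod_i\hat g(x_i)\Big|^{-c/m}.\end{aligned}$$

By the inequality of arithmetic and geometric means, the last integrand is at most

$$|\hat g(x_1)\mathrm{Res}(\hat f,\hat g)|^{-c}+\sum_{i\ge2}|\hat g(x_i)|^{-c}.$$

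By Eq. (B5), its expectation is $\lesssim(1-c)^{-2D-1}$.

In $\int h^2$, insert this bound for one factor $h$. For the other, use its definition and Markov's inequality with exponent $c$. The map $(\bar f,\hat f)\mapsto f$ has unit Jacobian, and $\prod_i|f(x_i)|^{-c/m}\le\sum_i|f(x_i)|^{-c}$. Therefore

$$\int h^2\lesssim\frac{\epsilon^{c+c/m}}{(1-c)^{2D+1}}\sum_i\int|f(x_i)\,\mathrm{Res}(f,g)|^{-c}\,df\,dg\lesssim\frac{\epsilon^{c+c/m}}{(1-c)^{4D+2}}.$$

The choice $c=1-1/|\ln\epsilon|$ proves the lemma. ∎

### 3. Combining $m+1$ lines

Consider the lines $y=jx+rj^2$ for $j=0,\dots,m$. Lines $i$ and $j$ cross at the node $-r(i+j,\,ij)$, and no third line passes through it.

Restrict $u,v$ to line $j$ and divide by $\omega_j=\prod_{i\ne j}[x+r(i+j)]$. Call the remainders $\bar u_j,\bar v_j$ and the quotients $\hat u_j,\hat v_j$. We bound the joint density of the quotients and the values of $u,v$ at the nodes.

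The quotients depend only on the terms of $u,v$ of degree at least $m$. At $r=0$, their coefficients are the values of the homogeneous parts of degree $d\ge m$ at the $m+1$ points $(1,j)$. These values can be prescribed freely. The map to the quotients is therefore onto, uniformly for small $r$, and the quotients have a bounded joint density.

Fix the terms of degree at least $m$. The $m(m+1)/2$ node values of $u$ are then an affine function of its $m(m+1)/2$ lower coefficients. This function is invertible, because the product of the $m-1$ lines avoiding a given node vanishes at all other nodes [20]. By scaling, its determinant is a nonzero constant times

$$r^{\sum_{d<m}d(d+1)}=r^{(m^3-m)/3}.$$

The joint density of the node values and quotients of $u$ and $v$ is thus $\lesssim r^{-2(m^3-m)/3}$.

Impose Eq. (B2) on every line and integrate over the quotients. The volume in Eq. (B1) is then

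$$\lesssim r^{-2(m^3-m)/3}\int\prod_{j=0}^mh_j\ d(\text{node values}),$$

where $h_j$ is the function of Lemma 1 for line $j$. It depends only on the values at the $m$ nodes of that line.

Each node enters exactly two of the $h_j$. In this situation, Finner's generalization of Hölder's inequality [21] gives $\int\prod_jh_j\le\prod_j\|h_j\|_2$, with each norm taken over the variables of $h_j$.

On one line, passing from node values to the coefficients of $(\bar u_j,\bar v_j)$ produces two Vandermonde determinants, with product $\asymp r^{m(m-1)}$. Lemma 1 therefore bounds the volume by a constant times

$$r^{-2(m^3-m)/3}\Big[r^{m(m-1)}\,r^{n(1+1/m)}\Big]^{(m+1)/2}|\ln r|^C=r^{\beta_m(n)}|\ln r|^C.$$

This is Eq. (B1).

## Appendix C: Spacing Distributions of Arbitrary Order

### 1. Upper bounds

If a vortex has $s_k\le s$, every disk of radius $2s$ centered within a distance $s$ of it contains at least $k+1$ vortices. The number of such vortices is thus at most $N_{\max}/(\pi s^2)$ times the area of the set of centers with this property. Averaging and using Eq. (A1),

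$$F^{(k)}(s)\lesssim s^{-2}\,\mathrm{vol}\{\text{at least }k+1\text{ zeros in }B_{2s}\}.\tag{C1}$$

Together with Eq. (B1), this proves Eq. (6) and the upper bound in Eq. (7). To include charges we need one more fact.

**Lemma 2.** *If $\Psi$ has no zero on the circle of radius $r\le1$ and $|W(r)|\ge q$, then $|\Psi|\lesssim r^q\|\Psi\|$ on that circle.*

*Proof.* Let $\|\Psi\|=1$. On the circle, $\mathrm{Re}\,\Psi$ is a trigonometric polynomial $U$ of degree at most $q-1$ plus a remainder that is $O(r^q)$ in $C^{2q}$. The winding forces $\mathrm{Re}\,\Psi$ to have at least $2q$ zeros.

Suppose that $\|U\|/r^q$ diverges along a sequence of fields and radii. A subsequence of $\mathrm{Re}\,\Psi/\|U\|$ then converges in $C^{2q}$ to a nonzero trigonometric polynomial of degree at most $q-1$. By Rolle's theorem the limit has at least $2q$ zeros counted with multiplicity, which is impossible. The same argument applies to $\mathrm{Im}\,\Psi$. ∎

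Suppose that $B_r$ contains at least $n_m$ vortices of one sign, say positive. Consider the zero-free circles with radii in $[r,2r]$.

* If one of them has $W<m$, it encloses at least $2n_m-W>m^2$ vortices. By Eq. (B1), such fields have volume $\lesssim r^{\alpha_m}|\ln r|^C$.
* Otherwise, Lemma 2 gives $|\Psi|\lesssim r^m$ on the whole annulus. The Taylor polynomial of degree $m-1$ obeys the same bound there, so its coefficients of degree $d$ are $O(r^{m-d})$. By Eq. (9), such fields have volume $\lesssim r^{\alpha_m}$.

The argument leading to Eq. (C1) now gives both upper bounds in Eq. (10).

### 2. Lower bounds

Let $Q$ be a complex polynomial in $(x,y)$ of degree $m$. Assume that it has a nondegenerate zero at the origin and further nondegenerate zeros in the open unit disk. After multiplying $Q$ by a small constant, (P2) provides $\Psi_*\in\mathcal V_0$ with $0<\|\Psi_*\|<1$ whose Taylor polynomial of degree $m$ is the top-degree part of $Q$.

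Consider the fields whose coefficients of degree $d=1,\dots,m$, divided by $s^{m-d}$, lie within $\delta$ of those of $Q$. Require their remaining coordinates to lie within $\delta$ of those of $\Psi_*$. For small $\delta$ and $s$, the function $s^{-m}\Psi(s\,\cdot)$ is $C^1$-close to $Q$ on the unit disk. The chosen zeros of $Q$ therefore persist with their charges.

This set has volume $\asymp s^{\alpha_m-2m}$ in $\mathcal V_0$. On it, $|J(0)|\asymp s^{2m-2}$ and $p_0$ is bounded below. By Eq. (A2),

$$\Pr(\text{the pattern of }Q\text{ appears at scale }s)\gtrsim s^{\alpha_m-2}.\tag{C2}$$

To choose $Q$, factor $\mathrm{Re}\,\zeta^m$ and $\mathrm{Im}\,\zeta^m$ into $m$ real linear forms each and add a generic constant to every factor. Such line arrangements are classical extremal examples for the index of a polynomial vector field [22].

The two families of lines cross transversally at $m^2$ points, and the winding number on a large circle is $m$. Hence $n_m$ zeros are positive and $m(m-1)/2$ are negative. Move a positive zero to the origin and rescale to obtain the lower bounds for $F^{(m^2-1)}$ and $F_{++}^{(n_m-1)}$. A negative zero gives the bound for $F_{+-}^{(n_m)}$. This completes the proofs of Theorems 1 and 2.

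## Appendix D: Distributions of the First Three Neighbors

Rotate the plane and the global phase so that

$$\mathrm{Re}\,\Psi=\lambda x+O(|\mathbf r|^2),\qquad\mathrm{Im}\,\Psi=\sigma y+O(|\mathbf r|^2),\qquad|\lambda|\le\sigma.$$

Apart from the two rotation angles, the measure (A2) is proportional to

$$\sigma|\lambda|(\sigma^2-\lambda^2)\,p_0\ d\sigma\,d\lambda\ d(\text{other coefficients}).\tag{D1}$$

In particular, $\Pr(\sigma\le Cs)\lesssim s^6$.

Apply the implicit function theorem to $\sigma^{-2}\Psi(\sigma\,\cdot)$, whose derivatives are bounded on the unit disk. For a constant $c_0$, the set $\mathrm{Im}\,\Psi=0$ in $B_{c_0\sigma}$ is a graph $y=Y(x)$, with $Y(0)=Y'(0)=0$ and $|Y'|\le1/2$. The vortices on it are the zeros of

$$f(x)=\mathrm{Re}\,\Psi(x,Y(x))=\lambda x+f_2x^2+f_3x^3+\dots,\qquad|f^{(j)}|\lesssim\sigma^{2-j}.$$

Their charges are the signs of $f'$, so they alternate. The coefficient $f_2$ is the $x^2$ Taylor coefficient of $\mathrm{Re}\,\Psi$ and can be used as a coordinate. The coefficient $f_3$ is the $x^3$ coefficient plus a function of lower ones, so it is nonzero almost everywhere.

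*Uniform bounds.* Suppose that $f$ has $l$ zeros $0,x_1,\dots,x_{l-1}$ on the graph. Then $f=G(x)\,x\prod_i(x-x_i)$, where divided differences give $|G|\lesssim\sigma^{2-l}$ and $|G'|\lesssim\sigma^{1-l}$.

This bounds $\lambda$ and $f_2$. Integrating Eq. (D1) over the allowed values gives the following estimates, for $s\le s'$ and whenever the distances involved are at most $c_0\sigma$.

| Event | Constraints | Probability in $d\sigma$ |
|---|---|---|
| $s_1\le s$ | $\lambda=O(s)$ | $\lesssim s^2\sigma^3\,d\sigma$ |
| $s_2\le s$ | $\lambda=O(s^2/\sigma)$, $f_2=O(s/\sigma)$ | $\lesssim s^5\,d\sigma$ |
| $s_2\le s$, $s_3\le s'$ | $\lambda=O(s^2s'/\sigma^2)$, $f_2=O(ss'/\sigma^2)$ | $\lesssim s^5s'^3\sigma^{-3}\,d\sigma$ |

Split the range of $\sigma$ at $s/c_0$ and $s'/c_0$. For $s\le s'$ we obtain

$$\Pr(s_2\le s)\lesssim s^5,\qquad\Pr(s_2\le s,\ s_3\le s')\lesssim s^5s'.\tag{D2}$$

Taking $s'=s$ and using Eq. (C2) with $m=2$ gives $F^{(3)}\asymp s^6$.

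*Limits.* The region $\sigma\le\delta$ contributes $O(\delta s^2+s^6)$ to $F^{(1)}$ and $O(\delta s^5+s^6)$ to $F^{(2)}$. We may thus take $s\to0$ with $\sigma>\delta$ and let $\delta\to0$ afterwards. In this region $Y(s\xi)=O(s^2)$, and the rescaled coefficients below are bounded, so dominated convergence applies.

For $F^{(1)}$, put $\lambda=s\lambda'$. Then $f(s\xi)/s^2\to\lambda'\xi+f_2\xi^2$, and the event becomes $|\lambda'|\le|f_2|$. Hence $F^{(1)}\simeq c_1s^2$, with $c_1\propto\int\sigma^3f_2^2\,p_0|_{\lambda=0}>0$.

For $F^{(2)}$, put $\lambda=s^2\lambda'$ and $f_2=sf_2'$. Then

$$f(s\xi)/s^3\to\lambda'\xi+f_2'\xi^2+f_3\xi^3=f_3\,\xi(\xi-\xi_1)(\xi-\xi_2).$$

The event requires real roots $-1<\xi_1<\xi_2<1$, and

$$|\lambda'|\,d\lambda'\,df_2'=|f_3|^3\,|\xi_1\xi_2(\xi_2-\xi_1)|\,d\xi_1d\xi_2.$$

The remaining variables contribute a common factor $K\propto\int\sigma^3|f_3|^3p_0|_{\lambda=f_2=0}$. It is positive, and it is finite because $|f_3|\lesssim1/\sigma$. Roots on the same side of the origin and on opposite sides give, respectively,

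$$2\int_{0<\xi_1<\xi_2<1}\xi_1\xi_2(\xi_2-\xi_1)=\frac1{15},\qquad\int_0^1\!\!\int_0^1\xi_1\xi_2(\xi_1+\xi_2)=\frac13.$$

Therefore $F^{(2)}\simeq\frac25Ks^5$.

If a vortex of equal charge lies on the graph within a distance $s$, a vortex of opposite charge lies in between. The latter is closer to the origin because $|Y'|\le1/2$, so $s_2\le s$. In the limit, this is exactly the case of roots on the same side. Hence $F^{(1)}_{++}\simeq\frac1{15}Ks^5$, which proves Eq. (12).

Finally, $0\le F^{(1)}-F^{(1)}_{+-}\le F^{(1)}_{++}$. This completes the proof of Theorem 3.

## Appendix E: Distribution of Small Voronoi Cells

*Area.* Let $\mathbf r_1,\mathbf r_2$ be the two nearest neighbors. The cell contains the half-disk $|\mathbf r|\le s_2/2$, $\mathbf r\cdot\mathbf r_1\le0$. Its width is thus at least $s_2/2$ in every direction. By convexity, if it reaches a distance $\varrho$ from the vortex, then

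$$A\ge\varrho s_2/4.\tag{E1}$$

There is a unit vector $\mathbf e$ with $\mathbf e\cdot\mathbf r_1\le0$ and $\mathbf e\cdot\mathbf r_2\le0$. The point $s_3\mathbf e/2$ belongs to the cell, so $A\ge s_2s_3/8$.

For $M\ge4$, decompose $s_3>M\sqrt a$ into dyadic ranges $s'/2<s_3\le s'$. On each range, $A\le a$ implies $s_2\le16a/s'$. Equation (D2) gives

$$\Pr(A\le a,\ s_3>M\sqrt a)\lesssim\sum_{s'}a^5/s'^4\lesssim a^3/M^4.\tag{E2}$$

Since $\Pr(s_3\le4\sqrt a)\lesssim a^3$, the upper bound in Eq. (13) follows.

For the lower bound, apply Eq. (C2) to a dilation of $Q=\zeta^2-\bar\zeta$. Its zeros are the origin and the three cube roots of unity, all nondegenerate. The cell then has area $O(s^2)$ with probability $\gtrsim s^6$.

*Shape.* Put $\varrho=a^{3/8}$. By Eq. (6) with $k=4$ and $m=2$,

$$\Pr(s_4\le2\varrho)\lesssim a^{99/32}|\ln a|^C=o(a^3).$$

If a cell with $A\le a$ reaches the distance $\varrho$, Eq. (E1) gives $s_2\le4a^{5/8}$. This has probability $O(a^{25/8})=o(a^3)$.

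In all other cases the cell lies in $B_\varrho$, and only three vortices can bound it. It is then a triangle, and these three vortices surround the origin.

*Charges.* Fix a large $M$. By Eq. (E2) and the last row of the table in Appendix D, we may assume $s_3\le M\sqrt a$ and $\sigma\le M^5\sqrt a$, at a cost $O(a^3/M^2)$.

Rescale the gradient at the origin by $\sqrt a$. The measure (A2) is then at most $C_Ma^3$ times Lebesgue measure on a bounded set. Moreover, $\Psi(\sqrt a\,\cdot)/a$ converges locally in $C^1$ to a quadratic polynomial $Q$.

For almost every $Q$, its real and imaginary parts have four simple common zeros $\mathbf z_i\in\mathbb C^2$, no three of them collinear. If the triangular configuration occurs for arbitrarily small $a$, these zeros are real and the origin lies inside the triangle formed by the other three.

The Euler-Jacobi formula [23] states that $\sum_iL(\mathbf z_i)/J_Q(\mathbf z_i)=0$ for every affine function $L$. The numbers $1/J_Q(\mathbf z_i)$ are therefore the coefficients of the unique affine relation among the four points. In that relation, the interior point has the sign opposite to the other three.

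By dominated convergence, any other charge pattern has probability $o(a^3)$. Letting $M\to\infty$ completes the proof of Theorem 4.

## Appendix F: Distribution of the Circulation

Let $c_j(r)$ be the Fourier coefficients of $\Psi(re^{i\theta})$. As linear functionals on $\mathcal V$, $r^{-|j|}c_j\to t_j$ when $r\to0$. By (P2), the $t_j$ with $|j|\le q$ are linearly independent.

Use $r^{-|j|}c_j$ with $|j|<q$ as coordinates, completed by fixed coordinates that include $t_{\pm q}$. Substitute $c_j=r^q\xi_j$. The volume element acquires the factor

$$r^{2\sum_{|j|<q}(q-|j|)}\,[1+o(1)]=r^{2q^2}[1+o(1)].$$

On the event $W=q$, Lemma 2 gives $|\xi|\lesssim\|\Psi\|$. The decay of $p$ in (P1) therefore provides an integrable bound in the new coordinates, uniformly in $r$.

In the limit, $p$ is evaluated at $t_j=0$ for $|j|<q$, and

$$r^{-q}\Psi(re^{i\theta})\to e^{-iq\theta}\,\Pi(e^{i\theta}),\qquad\Pi(\zeta)=t_q\zeta^{2q}+\sum_{|j|<q}\xi_j\zeta^{q+j}+t_{-q}.$$

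For almost every $\xi$, the condition $W=q$ becomes the condition that all $2q$ roots of $\Pi$ lie in the unit disk. It remains to compute the volume of this set of $\xi$.

We use the Schur-Cohn recursion [24]. The monic polynomials of degree $l$ with all roots in the unit disk are parametrized uniquely as

$$\Phi_l(\zeta)=\zeta\Phi_{l-1}(\zeta)+b\,\zeta^{l-1}\,\overline{\Phi_{l-1}(1/\bar\zeta)}.$$

Here $\Phi_{l-1}$ has the same property, and $b=\Phi_l(0)$ satisfies $|b|<1$.

At fixed $b$, this map adds to each free coefficient $b$ times the conjugate of the reflected one. Its real Jacobian is $(1-|b|^2)^{l-1}$, whose integral over $b$ is $\pi/l$. By induction, the set of all $\Phi_l$ has volume $\pi^l/l!$, and its slice at fixed $b$ has volume $\pi^{l-1}(1-|b|^2)^{l-1}/(l-1)!$.

Take $l=2q$ and $b=t_{-q}/t_q$, and multiply by $|t_q|^{2(2q-1)}$ to restore the leading coefficient. The volume of the allowed $\xi$ is

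$$\frac{\pi^{2q-1}}{(2q-1)!}\big(|t_q|^2-|t_{-q}|^2\big)_+^{2q-1}.$$

Averaging over the remaining coordinates gives Eq. (14), which is finite and positive by (P1). This proves Theorem 5.
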